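\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\no}{\mathbb{N}_0}
\newcommand{\eb}{\hookrightarrow}
\newcommand{\M}{\mathcal{M}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\fa}[1]{\varphi_{1,#1}}
\newcommand{\fb}[1]{\varphi_{2,#1}}
\newcommand{\sn}{\mathbf{n}}
\newcommand{\sbb}{\mathbf{b}}
\newcommand{\sff}{\mathbf{f}}

\begin{document}

\title{Embeddings between the three scales of\\ generalised Morrey smoothness spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
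\maketitle

\begin{abstract}
We give necessary and sufficient conditions for all nine types of embeddings between
generalised Besov-Morrey, Besov-type and Triebel-Lizorkin-Morrey spaces on $\rd$, for
arbitrary admissible parameters and Morrey functions. The theorem of Haroske, Moura and
Skrzypczak on the spaces $\mathcal N^s_{\varphi,p,q}(\rd)$ is one of the nine cases. We
obtain sharp Franke-Jawerth embeddings, characterise the embeddings of
$\mathcal N^s_{\varphi,p,q}(\rd)$ into $L_u(\rd)$, $1<u<\infty$, and close a gap in the
embedding theorem for the classical Besov-type spaces $B^{s,\tau}_{p,q}(\rd)$.
\end{abstract}

\section{Introduction}

This paper is concerned with three scales of smoothness spaces modelled on the generalised
Morrey spaces $\M_{\varphi,p}(\rd)$, cf. \cite{Nak}. The Besov-Morrey spaces
$\mathcal N^s_{\varphi,p,q}(\rd)$ and the Triebel-Lizorkin-Morrey spaces
$\mathcal E^s_{\varphi,p,q}(\rd)$ are due to S.~Nakamura, T.~Noi and Y.~Sawano \cite{NNS},
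and the Besov-type spaces $B^{s,\varphi}_{p,q}(\rd)$ to D.D.~Haroske and Z.~Liu \cite{HL}.
When $\varphi$ is a power they reduce to the spaces used by H.~Kozono and M.~Yamazaki
\cite{KY} for the Navier-Stokes equations and to those of the monograph \cite{YSY}.

For powers $\varphi$, embeddings were investigated in \cite{HS12,HS14,YHSY,YHMSY}. Even there
the picture for the Besov-type spaces is incomplete. In a limiting case W.~Yuan,
D.D.~Haroske, L.~Skrzypczak and D.~Yang \cite{YHSY} proved that $q_1\le\frac{p_1}{p_2}q_2$ is
sufficient, and left its necessity open. The gap persists in the later work \cite{GHS}.

For general $\varphi$, D.D.~Haroske, S.D.~Moura and L.~Skrzypczak \cite{HMS} characterised
the embeddings within the $\mathcal N$-scale. Together with Z.~Liu they studied in
\cite{HLMS} the embeddings within the $\mathcal E$-scale, and compared different scales with
the same $s$, $p$ and $\varphi$. The recent paper \cite{HMS26} treats bounded domains. It
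contains complete criteria for the $\mathcal N$-scale, and for continuity in the $B$-scale when
$p_1\ge p_2$. Entropy numbers on domains are the subject of \cite{Liu}.

Our goal is to decide when
\[
X_1\eb X_2,\qquad X_i\in\big\{\mathcal N^{s_i}_{\varphi_i,p_i,q_i}(\rd),\
B^{s_i,\varphi_i}_{p_i,q_i}(\rd),\ \mathcal E^{s_i}_{\varphi_i,p_i,q_i}(\rd)\big\},
\]
with no assumption beyond those in the definitions of the spaces. The answer is
Theorem~\ref{fs}. The pair $(\mathcal N,\mathcal N)$ is the main theorem of \cite{HMS}, and
the pair $(\mathcal E,\mathcal E)$ overlaps with \cite{HLMS}. To our knowledge the other seven
pairs have not been characterised before. The criteria are explicit summability or boundedness
conditions, except in one critical configuration. There the criterion, still necessary and
sufficient, involves an extremal problem for scalar sequences, which we do not solve in closed
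form for every $\varphi_1$. Example~\ref{ex} solves it in a model case and shows that the
exception is a real one.

Two observations drive the proofs. First, if $s_1>s_2$, an $\mathcal E$-space can be replaced
on either side of the embedding by the Besov-type space with $q=p$. Second, embeddings of
Besov-type spaces are governed by the way in which coefficients of different levels can be
packed into a cube.

Section~\ref{prelim} contains the definitions and the known wavelet isomorphisms. The
replacement principle is proved in Section~\ref{fine}. Section~\ref{seq} solves the problem
for sequence spaces, cf. Theorems~\ref{mainB} and~\ref{mainF}. In Section~\ref{func} we return
to function spaces and draw some consequences.

\section{Preliminaries}\label{prelim}

We write $a_+=\max(a,0)$. The symbols $\lesssim$ and $\sim$ denote one-sided and two-sided
estimates up to constants, and $\eb$ denotes a continuous embedding. All cubes are dyadic. A
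cube $P=Q_{j,m}=2^{-j}(m+[0,1)^d)$ has \emph{level} $j_P=j\in\zz$, and its \emph{children} are
its $2^d$ subcubes of level $j+1$. We put
\[
\av{g}{p,P}=\Big(\frac1{|P|}\int_P|g|^p\Big)^{1/p},
\]
with the usual modification for $p=\infty$. By $\mathbb E_jg$ we denote the function which on
each cube of level $j$ equals the mean of $g$ over that cube.

For $0<p<\infty$, the class $\mathcal G_p$ consists of the nondecreasing
$\varphi:(0,\infty)\to(0,\infty)$ for which $t^{-d/p}\varphi(t)$ is nonincreasing. We always
normalise $\varphi(1)=1$ and write $\varphi(P)=\varphi(2^{-j_P})$. The quasi-norm of the
generalised Morrey space is $\|g\mid\M_{\varphi,p}\|=\sup_P\varphi(P)\av{g}{p,P}$.

\begin{definition}
Let $s\in\mathbb R$, $0<p<\infty$, $0<q\le\infty$ and $\varphi\in\mathcal G_p$. For a sequence
$g=\{g_j\}_{j\in\no}$ of nonnegative measurable functions put
\begin{align*}
\|g\mid n^s_{\varphi,p,q}\|&=\big\|\{2^{js}\|g_j\mid\M_{\varphi,p}\|\}_{j\ge0}\mid\ell_q\big\|,\\
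\|g\mid b^{s,\varphi}_{p,q}\|&=\sup_P\varphi(P)\,\big\|\{2^{js}\av{g_j}{p,P}\}_{j\ge(j_P)_+}\mid\ell_q\big\|,\\
\|g\mid f^{s,\varphi}_{p,q}\|&=\sup_P\varphi(P)\,\big\langle\|\{2^{js}g_j\}_{j\ge(j_P)_+}\mid\ell_q\|\big\rangle_{p,P}.
\end{align*}
\begin{itemize}
\item[(i)] The sequence spaces $n^s_{\varphi,p,q}$, $b^{s,\varphi}_{p,q}$,
$f^{s,\varphi}_{p,q}$ consist of all $\{\lambda_{j,m}\}_{j\in\no,m\in\zz^d}$ for which the
respective expression is finite for $g_j=\sum_m|\lambda_{j,m}|\chi_{Q_{j,m}}$.
\item[(ii)] Let $\{\eta_j\}_{j\in\no}$ be a smooth dyadic resolution of unity. The spaces
$\mathcal N^s_{\varphi,p,q}(\rd)$, $B^{s,\varphi}_{p,q}(\rd)$, $F^{s,\varphi}_{p,q}(\rd)$
consist of all $f\in\mathcal S'(\rd)$ for which the respective expression is finite for
$g_j=|\mathcal F^{-1}(\eta_j\mathcal Ff)|$. For $F^{s,\varphi}_{p,q}(\rd)$ with $q<\infty$ one
assumes, as usual, that for some $c,\varepsilon>0$
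\begin{equation}\label{growth}
\varphi(r)/\varphi(t)\ge c\,(r/t)^\varepsilon,\qquad 0<t\le r<\infty .
\end{equation}
\end{itemize}
\end{definition}

The space $\mathcal E^s_{\varphi,p,q}(\rd)$ is defined, under the same assumption, by the
$\M_{\varphi,p}$-quasi-norm of $\|\{2^{js}g_j\}_{j\ge0}\mid\ell_q\|$. It coincides with
$F^{s,\varphi}_{p,q}(\rd)$ by \cite{HLMS}, and we identify the two. Our results on sequence
spaces do not need \eqref{growth}.

\begin{theorem}[{\cite[Theorem~3.1]{HMS}, \cite{HLMS}}]\label{wavelet}
Let $X$ be one of the three function spaces above and let $x$ be the corresponding sequence
space. Let $\{\psi_m,\psi^G_{j,m}\}$ be an orthonormal Daubechies wavelet system of
sufficiently high order, where $G$ runs through $2^d-1$ values. Then
$f\mapsto\{\lambda_m,\lambda^G_{j,m}\}=\{(f,\psi_m),2^{jd/2}(f,\psi^G_{j,m})\}$ is an
isomorphism of $X$ onto the space of sequences with
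\[
\Big\|\sum_m\lambda_m\chi_{Q_{0,m}}\mid\M_{\varphi,p}\Big\|+\sum_G\|\{\lambda^G_{j,m}\}\mid x\|<\infty .
\]
\end{theorem}

From now on we identify a sequence $\lambda$ with the associated $g$. Thus $g$ is
\emph{adapted}: each $g_j\ge0$ is constant on the cubes of level $j$. In
$\|g_j\mid\M_{\varphi,p}\|$ it then suffices to take cubes with $j_P\le j$. If only the level
$j$ is nonzero, all three quasi-norms equal $2^{js}\|g_j\mid\M_{\varphi,p}\|$. Hence, for each
of them,
\begin{equation}\label{sup}
2^{js}\varphi(2^{-j})\,g_j\le 2^{js}\|g_j\mid\M_{\varphi,p}\|\le\|g\|.
\end{equation}
The spaces increase with $q$. The definitions and Minkowski's inequality give
\begin{equation}\label{elem}
n^s_{\varphi,p,q}\eb b^{s,\varphi}_{p,q}\eb b^{s,\varphi}_{p,\infty}=n^s_{\varphi,p,\infty},
\qquad
b^{s,\varphi}_{p,\min(p,q)}\eb f^{s,\varphi}_{p,q}\eb b^{s,\varphi}_{p,\max(p,q)} .
\end{equation}
In particular $f^{s,\varphi}_{p,p}=b^{s,\varphi}_{p,p}$. By monotone convergence it is enough
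to prove embeddings for sequences with finitely many nonzero levels, and we do so throughout.

We fix $s_i\in\mathbb R$, $0<p_i<\infty$, $0<q_i\le\infty$ and $\varphi_i\in\mathcal G_{p_i}$,
$i=1,2$. We write $\sn_i,\sbb_i,\sff_i$ for the three sequence spaces with these parameters,
$\M_i=\M_{\varphi_i,p_i}$ and $\varphi_{i,\nu}=\varphi_i(2^{-\nu})$. Let $\delta=s_1-s_2$.
Multiplying $g_j$ by $2^{js_1}$, we may assume in all proofs on sequence spaces that
\[
s_1=0,\qquad s_2=-\delta .
\]

\section{The fine index of the Triebel-Lizorkin scale}\label{fine}

We begin with a standard good-$\lambda$ estimate. It is a dyadic form of the inequalities of
Muckenhoupt and Wheeden \cite{MW} and of John and Nirenberg.

\begin{lemma}\label{good}
Let $g$ be adapted with finitely many nonzero levels, let $0<p,q,r<\infty$, and let $P$ be a
cube of level $\nu$. Put $G_j=(\sum_{i\ge j}g_i^q)^{1/q}$, $G=G_{\nu_+}$ and
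$S=\sup_{j\ge\nu_+}(\mathbb E_jG_j^r)^{1/r}$.
\begin{itemize}
\item[{\upshape(i)}] We have $\av{G}{p,P}\le C\av{S}{p,P}$.
\item[{\upshape(ii)}] If $S\le1$ on $P$ and $p<\tilde p<\infty$, then
$\int_PG^{\tilde p}\le C\int_PG^p$.
\end{itemize}
The constants depend only on the exponents.
\end{lemma}

\begin{proof}
All sets below are subsets of $P$. The set $\{G>\lambda\}$ is a disjoint union of cubes $Q$
such that, on $Q$, the index $j=j_Q$ is the first one with $\sum_{i=\nu_+}^jg_i^q>\lambda^q$.
On $Q\cap\{G>2^{1/q}\lambda\}$ we have $G_j>\lambda$. If $Q$ meets
$\{S\le\varepsilon\lambda\}$, then $\av{G_j}{r,Q}\le\varepsilon\lambda$. Chebyshev's inequality
therefore gives
\[
|\{G>2^{1/q}\lambda,\ S\le\varepsilon\lambda\}|\le\varepsilon^r|\{G>\lambda\}|,\qquad \lambda,\varepsilon>0 .
\]
Integration yields
$2^{-p/q}\int_PG^p\le\varepsilon^r\int_PG^p+\varepsilon^{-p}\int_PS^p$. Since $G$ is bounded on
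$P$, a small $\varepsilon$ gives (i). For (ii) choose $\varepsilon$ with
$2^{\tilde p/q}\varepsilon^r=\frac12$. Then
$|\{G>2^{k/q}/\varepsilon\}|\le\varepsilon^{rk}|\{G>1/\varepsilon\}|$ for $k\in\no$, so
$\int_PG^{\tilde p}\lesssim\int_PG^p+|\{G>1/\varepsilon\}|\lesssim\int_PG^p$.
\end{proof}

\begin{theorem}\label{replace}
Let $s_1>s_2$, $x_1\in\{\sn_1,\sbb_1,\sff_1\}$ and $x_2\in\{\sn_2,\sbb_2,\sff_2\}$. Then
\[
\sff_1\eb x_2\iff b^{s_1,\varphi_1}_{p_1,p_1}\eb x_2,\qquad\qquad
x_1\eb\sff_2\iff x_1\eb b^{s_2,\varphi_2}_{p_2,p_2}.
\]
\end{theorem}

\begin{proof}
\emph{Step 1.} For the first equivalence it suffices to show that
$f^{0,\varphi_1}_{p_1,q}\eb x_2$ for some $q$ implies $f^{0,\varphi_1}_{p_1,\infty}\eb x_2$.
We use the familiar selection of principal cubes. Given $g$, define pointwise and recursively
\[
h_j=\begin{cases}g_j&\text{if } g_j>2\max_{i<j}h_i,\\ 0&\text{otherwise,}\end{cases}
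\]
where the maximum over the empty set is $0$. Then $h$ is adapted, and at each point its
successive nonzero values at least double. Hence
$\|\{h_j\}_{j\ge\nu}\mid\ell_q\|\le C\sup_{j\ge\nu}g_j$ for all $\nu\ge0$, and so
\[
\|h\mid x_2\|\lesssim\|h\mid f^{0,\varphi_1}_{p_1,q}\|\lesssim\|g\mid f^{0,\varphi_1}_{p_1,\infty}\|.
\]
Moreover $g\le2\sum_{l\ge0}T^lh$, where $(T^lh)_j=h_{j-l}$ and $h_i=0$ for $i<0$.

Let $r=\min(1,p_2,q_2)$, so that $\|\cdot\mid x_2\|^r$ is subadditive. We claim that
\[
\|T^lh\mid x_2\|^r\le 2^{-l\delta r}(1+l)\,\|h\mid x_2\|^r .
\]
This is clear for $\sn_2$. For $\sbb_2$ and $\sff_2$ fix a cube $P$ and write
$2^{-j\delta}h_{j-l}=2^{-l\delta}2^{-i\delta}h_i$ with $i=j-l$. The terms with $i\ge(j_P)_+$
occur in $\|h\mid x_2\|$. There are at most $l$ other nonzero terms. They have $0\le i<j_P$,
and so $\varphi_2(P)2^{-i\delta}h_i\le\|h\mid x_2\|$ by \eqref{sup}. This proves the claim.
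Since $\delta>0$, summation over $l$ gives $\|g\mid x_2\|\lesssim\|h\mid x_2\|$.

\emph{Step 2.} For the second equivalence we may assume, by Step 1, that $x_1$ is $\sn_1$ or
$\sbb_1$. It suffices to show that $x_1\eb f^{-\delta,\varphi_2}_{p_2,\infty}$ implies
$x_1\eb f^{-\delta,\varphi_2}_{p_2,r}$ for every $0<r\le\min(p_1,q_1)$. Given $g$, put
\[
h_j=\Big(\sum_{l\ge0}2^{-l\delta r}\,\mathbb E_jg_{j+l}^r\Big)^{1/r}.
\]
If $j_P\le j$, then $\av{(\mathbb E_jg^r_{j+l})^{1/r}}{p_1,P}\le\av{g_{j+l}}{p_1,P}$ by Jensen's
inequality. Minkowski's inequality with the exponents $p_1/r$ and $q_1/r$ now gives
$\|h\mid x_1\|^r\le\sum_l2^{-l\delta r}\|g\mid x_1\|^r$. On the other hand,
\[
2^{-j\delta}h_j=\Big(\mathbb E_j\sum_{i\ge j}(2^{-i\delta}g_i)^r\Big)^{1/r}.
\]
We apply Lemma~\ref{good}(i) with $q=r$ to $\{2^{-j\delta}g_j\}$ on every cube and obtain
\[
\|g\mid f^{-\delta,\varphi_2}_{p_2,r}\|\lesssim\|h\mid f^{-\delta,\varphi_2}_{p_2,\infty}\|
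\lesssim\|h\mid x_1\|\lesssim\|g\mid x_1\|.\qedhere
\]
\end{proof}

\section{Embeddings of sequence spaces}\label{seq}

The criteria are expressed through the following quantities. Let
\[
\varrho=\min\Big(1,\frac{p_1}{p_2}\Big),\qquad \beta=\frac{1-\varrho}{p_1},\qquad
\frac1{q^*}=\Big(\frac1{q_2}-\frac1{q_1}\Big)_+,\qquad
\frac1{q^\sharp}=\Big(\frac1{q_2}-\frac{\varrho}{q_1}\Big)_+ ,
\]
and, for $\nu\in\zz$ and $j\in\no$,
\[
\omega_\nu=2^{\nu d}\fa\nu^{p_1},\qquad a_\nu=\frac{\fb\nu}{\fa\nu^\varrho},\qquad
w_j=2^{-j\delta}\fa j^{\varrho-1}=2^{-j(\delta-d\beta)}\omega_j^{-\beta}.
\]
The sequence $\omega_\nu$ is nondecreasing, $2^{-\nu d}\omega_\nu$ is nonincreasing, and
$\omega_0=1$. We put $\kappa=\inf_\nu\omega_\nu$ and $\gamma_j=w_j\sup_{\nu\le j}a_\nu$. For
$0<r\le\infty$ we consider the condition
\[
\mathrm H(r):\qquad \sup_{\nu\in\zz}\ a_\nu\,\big\|\{w_j\}_{j\ge\nu_+}\mid\ell_r\big\|<\infty .
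\]
Note that $\mathrm H(\infty)$ means $\gamma\in\ell_\infty$. For $\nu\le j$ and $x,t\in[0,1]$ let
\[
\Gamma_{\nu,j}(x)=a_\nu w_j\min\big\{x^\varrho,(\omega_j/\omega_\nu)^\beta x\big\},\qquad
\Phi_j(t)=\sup_{\nu\le j}\Gamma_{\nu,j}\big(\min\{1,\omega_\nu^{1/p_1}t\}\big).
\]
We call the parameters \emph{critical} if
\[
p_1<p_2,\qquad s_1-\frac d{p_1}=s_2-\frac d{p_2},\qquad \varrho q_2<q_1<\infty .
\]
In that case let $\theta=q_1/p_1$. For $\nu\in\zz$ let $K_\nu$ be the supremum of
$\|\{N_j^{1/p_2}z_j\}_{j\ge\nu_+}\mid\ell_{q_2}\|$ over all real numbers
$1\le N_j\le2^{(j-\nu)d}$ and all finitely supported $z_j\ge0$, $j\ge\nu_+$, such that
\begin{align}
&z_j^{q_1}\le\omega_j^{-\theta}\quad\text{for all } j,\qquad\qquad
\sum_{j}N_j^\theta z_j^{q_1}\le\omega_\nu^{-\theta},\label{K1}\\
&\sum_{j\ge\mu}\min\{1,2^{(\nu-\mu)d}N_j\}\,z_j^{q_1}\le\omega_\mu^{-\theta}
\quad\text{for all }\mu\ge\nu .\label{K2}
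\end{align}

\begin{theorem}\label{mainB}
\begin{itemize}
\item[{\upshape(i)}] $\sn_1\eb\sn_2$ if and only if $\gamma\in\ell_{q^*}$.
\item[{\upshape(ii)}] $\sn_1\eb\sbb_2$ if and only if $\mathrm H(q^*)$ holds.
\item[{\upshape(iii)}] If $\kappa=0$ or $\max(q_1,q_2)=\infty$, then $\sbb_1\eb\sn_2$ if and
only if $\gamma\in\ell_{q_2}$. Otherwise $\sbb_1\eb\sn_2$ if and only if, for some $\Lambda>0$,
\begin{equation}\label{orlicz}
\sum_{j=0}^\infty\ \sup_{0\le t\le1}\big(\Phi_j(t)^{q_2}-\Lambda t^{q_1}\big)<\infty .
\end{equation}
\item[{\upshape(iv)}] For non-critical parameters, $\sbb_1\eb\sbb_2$ if and only if
$\mathrm H(q^\sharp)$ holds.
\item[{\upshape(v)}] For critical parameters, $\sbb_1\eb\sbb_2$ if and only if
$\sup_{\nu\in\zz}2^{\nu d/p_2}\fb\nu K_\nu<\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (i) is \cite[Theorem~4.1]{HMS}.

\emph{Step 1.} We first study a single level, refining the estimates and the evenly
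distributed test sequences of \cite{HS12,HMS}. Fix $j\in\no$, a cube $P$ of level $\nu\le j$,
and $x\in[0,1]$. Put $V=\omega_j/\omega_\nu$, so that $1\le V\le2^{(j-\nu)d}$ and
$2^{(\nu-j)d}V=(\fa j/\fa\nu)^{p_1}$.

\emph{Substep 1.1.} If $\|g_j\mid\M_1\|\le1$ and $\fa\nu\av{g_j}{p_1,P}\le x$, then
\begin{equation}\label{upper}
2^{-j\delta}\fb\nu\av{g_j}{p_2,P}\le\Gamma_{\nu,j}(x).
\end{equation}
Indeed, the two assumptions give $\av{g_j}{\infty,P}\le\fa j^{-1}\min\{1,V^{1/p_1}x\}$, and
$\av{g_j}{p_2,P}\le\av{g_j}{\infty,P}^{1-\varrho}\av{g_j}{p_1,P}^\varrho$.

\emph{Substep 1.2.} There is a function $g_j\ge0$, supported in $P$ and constant on the cubes of
level $j$, such that
\begin{gather}
\varphi_1(R)\av{g_j}{p_1,R}\le
\begin{cases}x,&j_R\le\nu,\\ \max\{x,(\omega_{j_R}/\omega_j)^{1/p_1}\},&\nu<j_R\le j,\end{cases}\label{test1}\\
2^{-j\delta}\fb\nu\av{g_j}{p_2,P}\ge2^{-d/p_2}\,\Gamma_{\nu,j}(x).\label{test2}
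\end{gather}
In particular $\|g_j\mid\M_1\|\le1$. If $p_1\ge p_2$, take $g_j=x\chi_P/\fa\nu$.

For $\nu\le\mu\le j$, a \emph{$(\mu,j)$-comb} is a union $E\subset P$ of cubes of level $j$,
exactly one in each subcube of $P$ of level $\mu$. For a cube $R$ of level $i\le j$, counting
these cubes and using both monotonicity properties of $\omega$ gives
\begin{equation}\label{comb}
\Big(\frac{\varphi_1(R)}{\fa j}\av{\chi_E}{p_1,R}\Big)^{p_1}
=\frac{\omega_i}{\omega_j}\,2^{jd}|E\cap R|\le
\begin{cases}2^{(\mu-\nu)d}/V,&i\le\mu,\\ \omega_i/\omega_j,&i\ge\mu.\end{cases}
\end{equation}
Let $p_1<p_2$. If $Vx^{p_1}\ge1$, choose $\mu$ with
$2^{(\mu-\nu)d}\le Vx^{p_1}<2^{(\mu+1-\nu)d}$ and put $g_j=\chi_E/\fa j$. Otherwise choose
$\mu=\nu$ and put $g_j=V^{1/p_1}x\chi_E/\fa j$. In both cases \eqref{test1} follows from
\eqref{comb}, and \eqref{test2} follows from $|E|=2^{(\mu-j)d}|P|$.

Since $\Gamma_{\nu,j}(1)=a_\nu w_j$, testing with one nonzero level shows that
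\begin{equation}\label{nec}
\mathrm H(\infty)\text{ is necessary for each of the nine embeddings.}
\end{equation}

\emph{Step 2.} We prove (ii). By \eqref{upper} with $x=1$ and homogeneity,
$2^{-j\delta}\fb\nu\av{g_j}{p_2,P}\le a_\nu w_j\|g_j\mid\M_1\|$. H\"older's inequality gives the
sufficiency. Conversely, fix $P$, take the functions $g_j$, $j\ge\nu_+$, of Substep 1.2 with
$x=1$, and test with $\{y_jg_j\}$. We get
$a_\nu\|\{w_jy_j\}_{j\ge\nu_+}\mid\ell_{q_2}\|\le C\|y\mid\ell_{q_1}\|$ for all $y\ge0$, with $C$
independent of $\nu$. This is $\mathrm H(q^*)$.

\emph{Step 3.} We prove (iii). The condition $\gamma\in\ell_{q_2}$ is always sufficient, by (i)
and $\sbb_1\eb n^0_{\varphi_1,p_1,\infty}$. It is necessary if $q_1=\infty$, by (i), and if
$q_2=\infty$, by \eqref{nec}. So let $q_1,q_2<\infty$.

\emph{Substep 3.1.} Let $J\subset\no$ be finite. For $j\in J$ choose $\nu_j\le j$ and
$x_j\in[0,1]$, and let $\mu<\min(0,\min_J\nu_j)$. Choose cubes $P_j$ of level $\nu_j$ lying in
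pairwise different cubes of level $\mu$. Let $g_j$ be the function of Substep 1.2 for $P_j$ and
$x_j$, and let $g_j=0$ for $j\notin J$. Then $\|g_j\mid L_{p_1}\|\le x_j\omega_{\nu_j}^{-1/p_1}$.
A cube of level at least $\mu$ meets at most one $P_j$. For the other cubes $R$ we use
$\varphi_1(R)\av{g_j}{p_1,R}\le\omega_\mu^{1/p_1}\|g_j\mid L_{p_1}\|$. Hence
\[
\|g\mid\sbb_1\|\le\max\Big\{1,\ \omega_\mu^{1/p_1}\big\|\{x_j\omega_{\nu_j}^{-1/p_1}\}_{j\in J}\mid\ell_{q_1}\big\|\Big\},
\quad
\|g\mid\sn_2\|\gtrsim\big\|\{\Gamma_{\nu_j,j}(x_j)\}_{j\in J}\mid\ell_{q_2}\big\|.
\]
Assume that $\sbb_1\eb\sn_2$. If $\kappa=0$, take $x_j=1$ and $\mu$ so negative that
$\|g\mid\sbb_1\|\le1$. The supremum over $J$ and the $\nu_j$ gives $\gamma\in\ell_{q_2}$.

If $\kappa>0$, take $x_j=\min\{1,\omega_{\nu_j}^{1/p_1}t_j\}$ and use $\omega_\mu\le1$. We obtain
\[
\Lambda:=\sup\Big\{\sum_j\Phi_j(t_j)^{q_2}:\ 0\le t_j\le1,\ \sum_jt_j^{q_1}\le2\Big\}<\infty .
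\]
We conclude by the classical argument for superposition operators, cf. \cite{AZ}. Any finite
family of numbers $t_j\in[0,1]$ splits into at most $1+\sum_jt_j^{q_1}$ groups, in each of which
the sum of the $t_j^{q_1}$ is at most $2$. Therefore
$\sum_j(\Phi_j(t_j)^{q_2}-\Lambda t_j^{q_1})\le\Lambda$, and \eqref{orlicz} follows.

\emph{Substep 3.2.} Let $\kappa>0$, assume \eqref{orlicz}, and put $t_j=\|g_j\mid L_{p_1}\|$.
Each of the $2^d$ orthants is an increasing union of cubes, so
$\kappa^{1/p_1}\|t\mid\ell_{q_1}\|\lesssim\|g\mid\sbb_1\|$. If $\|g\mid\sbb_1\|$ is smaller than
a suitable constant, then $\sum_jt_j^{q_1}\le1$ and $\|g_j\mid\M_1\|\le1$. By \eqref{upper},
$2^{-j\delta}\|g_j\mid\M_2\|\le\Phi_j(t_j)$. Now \eqref{orlicz} gives $\|g\mid\sn_2\|\le C$.

\emph{Step 4.} We prove (iv). Let $\|g\mid\sbb_1\|\le1$, let $P$ have level $\nu$, and put
$x_j=\fa\nu\av{g_j}{p_1,P}$ for $j\ge\nu_+$. Then $\|x\mid\ell_{q_1}\|\le1$. By \eqref{upper}
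the contribution of $P$ to $\|g\mid\sbb_2\|$ is at most
$a_\nu\|\{w_jx_j^\varrho\}_{j\ge\nu_+}\mid\ell_{q_2}\|$. By H\"older's inequality
$\mathrm H(q^\sharp)$ is sufficient, for all parameters.

We turn to the necessity. If $p_1\ge p_2$ or $q_1=\infty$, then $q^\sharp=q^*$, and we use
$\sn_1\eb\sbb_1$ and (ii). If $q_1\le\varrho q_2$, then $q^\sharp=\infty$, and we use
\eqref{nec}. In the remaining non-critical cases $p_1<p_2$ and $\delta\ne d\beta$. If
$\delta>d\beta$, then $w_{j+1}\le2^{-(\delta-d\beta)}w_j$, so $\mathrm H(\infty)$ implies
$\mathrm H(q^\sharp)$.

Let $\delta<d\beta$. By \eqref{nec} the sequence $w$ is bounded, which forces
$\omega_j\to\infty$. Fix $P$ of level $\nu$. The sets
\[
I_k=\{j\ge\nu_+:\ 2^k\le\omega_j/\omega_\nu<2^{k+1}\},\qquad k\in\no,
\]
are finite. We keep only the nonempty ones and put $j_k=\max I_k$. For $j\in I_k$ we have
$w_j\le2^\beta2^{-(j_k-j)(d\beta-\delta)}w_{j_k}$. Hence
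\begin{equation}\label{blocks}
\|\{w_j\}_{j\ge\nu_+}\mid\ell_{q^\sharp}\|\lesssim\|\{w_{j_k}\}_k\mid\ell_{q^\sharp}\|.
\end{equation}
Let $y_k\ge0$ with $\|y\mid\ell_{q_1}\|\le1$, and put $x_k=\max(y_k,2^{-k/p_1})$. Let $g_{j_k}$
be the function of Substep 1.2 for $P$ and $x_k$, and let all other levels vanish. The numbers
$\omega_{j_k}/\omega_\nu$ lie in different intervals $[2^k,2^{k+1})$, so
\[
\sup_i\sum_{k:\,j_k\ge i}(\omega_i/\omega_{j_k})^{q_1/p_1}\le C .
\]
Thus \eqref{test1} gives $\|g\mid\sbb_1\|\le C$, independently of $\nu$ and $y$. Since
$x_k^{p_1}\omega_{j_k}/\omega_\nu\ge1$, we have
$\Gamma_{\nu,j_k}(x_k)=a_\nu w_{j_k}x_k^\varrho$. The embedding and \eqref{test2} yield
$a_\nu\|\{w_{j_k}y_k^\varrho\}_k\mid\ell_{q_2}\|\le C$. Taking the supremum over $y$ and using
\eqref{blocks}, we obtain $\mathrm H(q^\sharp)$.

\emph{Step 5.} We prove (v). For a cube $R$ with $j_R\le j$, let $u^{j,R}$ be the vector of the
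numbers $\|g_j\mid L_{p_1}(Q)\|$, where $Q\subset R$ runs through the cubes of level $j$. We
write $\|\cdot\|_t$ for the $\ell_t$-quasi-norm. As $\delta=d\beta$, we have
\begin{equation}\label{rescale}
\begin{aligned}
\varphi_1(R)\av{g_j}{p_1,R}&=\omega_{j_R}^{1/p_1}\|u^{j,R}\|_{p_1},\\
2^{-j\delta}\varphi_2(R)\av{g_j}{p_2,R}&=2^{j_Rd/p_2}\varphi_2(R)\|u^{j,R}\|_{p_2}.
\end{aligned}
\end{equation}
Fix $P$ of level $\nu$. It suffices to show that the supremum of
$\|\{\|u^{j,P}\|_{p_2}\}_{j\ge\nu_+}\mid\ell_{q_2}\|$ over $\|g\mid\sbb_1\|\le1$ is equivalent to
$K_\nu$, uniformly in $\nu$.

\emph{Substep 5.1 (upper bound).} Let $\|g\mid\sbb_1\|\le1$. If $u^{j,P}=0$, put $N_j=1$ and
$z_j=0$. Otherwise, by H\"older's inequality, $\tau\mapsto\log\|u^{j,P}\|_{1/\tau}$ is convex on
$[0,\infty)$ with slopes between $0$ and $\log2^{(j-\nu)d}$. Let $\log z_j+\tau\log N_j$ be a
supporting line at $\tau=1/p_2$. Then $1\le N_j\le2^{(j-\nu)d}$ and
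\[
N_j^{1/p_2}z_j=\|u^{j,P}\|_{p_2},\qquad N_j^{1/t}z_j\le\|u^{j,P}\|_t\quad\text{for }0<t\le\infty .
\]
The choices $t=\infty$ and $t=p_1$, together with \eqref{rescale}, give \eqref{K1}.

If $\theta\le1$, then \eqref{K2} follows from \eqref{K1}, because $\min\{1,y\}\le y^\theta$ and
$\omega_\mu\le2^{(\mu-\nu)d}\omega_\nu$. If $\theta>1$, take $t=q_1$ and sum over the cubes
$R\subset P$ of level $\mu$:
\[
\sum_{j\ge\mu_+}N_jz_j^{q_1}\le\sum_R\sum_{j\ge\mu_+}\|u^{j,R}\|_{q_1}^{q_1}
\le\sum_R\sum_{j\ge\mu_+}\|u^{j,R}\|_{p_1}^{q_1}\le2^{(\mu-\nu)d}\omega_\mu^{-\theta}.
\]
This implies \eqref{K2}. Hence the supremum in question is at most $K_\nu$.

\emph{Substep 5.2 (lower bound).} Let $N_j,z_j$ satisfy \eqref{K1} and \eqref{K2}, and put
$z_j=0$ for $j<\nu_+$. Rounding $N_j$ down costs at most a factor $2^{d/p_2}$, so we may assume
$N_j=2^{(\mu_j-\nu)d}$ with $\nu\le\mu_j\le j$. We shall choose $(\mu_j,j)$-combs $E_j$ and put
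$g_j=2^{jd/p_1}z_j\chi_{E_j}$. Then $\|u^{j,P}\|_{p_2}=N_j^{1/p_2}z_j$, and it remains to ensure
that $\|g\mid\sbb_1\|\le C$. For $R\subset P$ and $i\ge j_R$ define the load
\[
W_i(R)=\sum_{j\ge i:\ E_j\cap R\ne\emptyset}z_j^{q_1}.
\]
The combs are built greedily, in decreasing order of $j$, starting from the largest $j$ with
$z_j\ne0$. From each subcube of $P$ of level $\mu_j$ we descend to level $j$, always passing to
a child on which $W_{j+1}$ is smallest. The cubes reached in this way form $E_j$.

Consider the children of a fixed cube, and suppose that their level is at most $j$. The passage
from $W_{j+1}$ to $W_j$ adds $z_j^{q_1}\le\omega_j^{-\theta}$ to all of them, to none of them, or
only to one with the smallest load. Since $\omega$ is nondecreasing, downward induction on $j$
shows that their loads $W_j$ differ by at most $\omega_j^{-\theta}$.

Fix $\mu\ge\nu$. For $\nu\le l\le\mu$ let $A_l$ be the mean of $W_\mu$ over the subcubes of $P$
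of level $l$. If $R\subset P$ has level $l<\mu$, the mean of $W_\mu$ over its children is
\[
2^{-d}W_\mu(R)+(1-2^{-d})\sum_{j\ge\mu:\ \mu_j>l}z_j^{q_1},
\]
and the last term does not depend on $R$. So every child $R'$ of $R$ satisfies
\[
W_\mu(R')-A_{l+1}\le2^{-d}\big(W_\mu(R)-A_l\big)+\omega_\mu^{-\theta}.
\]
We have $W_\mu(P)=A_\nu$, and $A_\mu$ is the left-hand side of \eqref{K2}. Iteration gives
$W_\mu(R)\le3\omega_\mu^{-\theta}$ for all $R\subset P$ of level $\mu$.

Such a cube $R$ contains $2^{(\nu-\mu)d}N_j$ cubes of $E_j$ if $\mu_j\ge\mu$, and at most one if
$\mu_j<\mu\le j$. By \eqref{K1},
\[
\sum_{j\ge\mu_+}\|u^{j,R}\|_{p_1}^{q_1}\le2^{(\nu-\mu)d\theta}\omega_\nu^{-\theta}+W_\mu(R)
\le4\omega_\mu^{-\theta}.
\]
For $R\supset P$ the corresponding sum is at most
$\omega_\nu^{-\theta}\le\omega_{j_R}^{-\theta}$. Thus $\|g\mid\sbb_1\|\le4^{1/q_1}$ by
\eqref{rescale}.
\end{proof}

\begin{remark}
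In the critical case $\mathrm H(q^\sharp)$ is still sufficient and $\mathrm H(\infty)$ is still
necessary. If $\varphi_1\in\mathcal G_p$ for some $p>p_1$, then $w_j=\omega_j^{-\beta}$ decays
geometrically and the two conditions agree. So $K_\nu$ is needed only when no such $p$ exists.
\end{remark}

\begin{example}\label{ex}
Let $p_1<q_1\le p_2=q_2$ and $s_1-d/p_1=s_2-d/p_2$. Let $\varphi_1(t)=t^{d/p_1}$ for $t\le1$ and
$\varphi_1(t)=t^{d/v}$ for $t\ge1$, where $p_1\le v\le\infty$. The parameters are critical and
$w_j\equiv1$, so $\mathrm H(q^\sharp)$ fails. Nevertheless $\sbb_1\eb\sbb_2$ if and only if
\[
\varphi_2(t)\lesssim t^{d/p_2}\quad(t\le1),\qquad
\varphi_2(t)\lesssim t^{\frac d{p_2}\left(1-q_1(\frac1{p_1}-\frac1v)\right)_+}\quad(t\ge1).
\]
To see this, note that $z_j\le1$, so \eqref{K1} gives
$K_\nu^{p_2}\le\sup\sum_jN_jz_j^{q_1}\le\omega_\nu^{-\theta}$. Hence $K_\nu=1$ for $\nu\ge0$. Let
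$\nu<0$ and $M=2^{-\nu d}$. The terms of $\sum_jN_jz_j^{q_1}$ with $N_j\le M$ add up to at most
$M$, by \eqref{K2} with $\mu=0$. The others add up to at most
$M^{1-\theta}\omega_\nu^{-\theta}\le M$, by \eqref{K1}.

Conversely, we may take $N_j=z_j=1$ for $\lfloor\min(M,\omega_\nu^{-\theta})\rfloor$ indices.
This is admissible because the minimum of $2^{(\mu-\nu)d}\omega_\mu^{-\theta}$ over $\mu\ge\nu$
is attained at $\mu=\nu$ or $\mu=0$. Therefore
$K_\nu^{p_2}\sim\min\big(M,M^{q_1(1/p_1-1/v)}\big)$, and the claim follows.
\end{example}

It remains to treat the five embeddings which involve $\sff_1$ or $\sff_2$. For $0\le\tau\le1$
we introduce the condition
\[
\mathrm C(\tau):\qquad \sup_{t>0}\frac{\varphi_2(t)}{\varphi_1(t)^\tau}<\infty,
\quad\text{and}\quad \inf_{t>0}\varphi_1(t)>0\ \text{ if }\tau<1 .
\]
Equivalently, $\fb\nu\fa\nu^{-\tau}\fa j^{\tau-1}$ is bounded for $j\in\no$, $\nu\le j$. If
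$s_1=s_2$, then $\mathrm H(\infty)$ is the same as $\mathrm C(\varrho)$.

\begin{theorem}\label{mainF}
If $s_1<s_2$, none of the nine embeddings holds. If $s_1>s_2$, the criterion for an embedding
involving $\sff_1$ or $\sff_2$ is the one given by Theorem~\ref{mainB} after each $\sff_i$ has
been replaced by $b^{s_i,\varphi_i}_{p_i,p_i}$. If $s_1=s_2$, the following holds.
\begin{itemize}
\item[{\upshape(i)}] $\sff_1\eb\sff_2$ if and only if $q_1\le q_2$ and $\mathrm C(\varrho)$ holds.
\item[{\upshape(ii)}] $\sff_1\eb\sbb_2$ if and only if $\max(p_2,q_1)\le q_2$ and
$\mathrm C(\varrho)$ holds.
\item[{\upshape(iii)}] $\sn_1\eb\sff_2$ if and only if $q_1\le q_2$ and $\mathrm C(\tau)$ holds
with $\tau=p_1/\max(p_1,p_2,q_1)$.
\item[{\upshape(iv)}] $\sbb_1\eb\sff_2$ if and only if either $q_1\le\min(p_1,q_2)$ and
$\mathrm C(\varrho)$ holds, or $q_2=\infty$ and $\mathrm C(0)$ holds.
\item[{\upshape(v)}] $\sff_1\eb\sn_2$ if and only if $\mathrm C(\varrho)$ holds and either
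$q_2=\infty$, or
\begin{equation}\label{FN}
\max(p_1,p_2,q_1)\le q_2<\infty,\qquad\kappa>0,\qquad\sup_{\nu\in\zz}a_\nu^{q_2}\omega_\nu<\infty .
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
If $\delta<0$, then $w_j\ge2^{-j\delta}$ is unbounded, and \eqref{nec} excludes every embedding.
The case $\delta>0$ is Theorem~\ref{replace}. Let $\delta=0$. Then $\mathrm C(\varrho)$ is always
necessary, by \eqref{nec}. So is $q_1\le q_2$, since each quasi-norm of
$\{y_j\chi_{Q_{0,0}}\}_j$ equals the corresponding $\ell_q$-quasi-norm of $y$.

\emph{Step 1.} For the sufficiency in (i) we may assume $q_1=q_2$. Let $\|g\mid\sff_1\|\le1$,
let $P$ have level $\nu$, and put $G=\|\{g_j\}_{j\ge\nu_+}\mid\ell_{q_1}\|$. We claim that
$\av{G}{p_2,P}\lesssim\av{G}{p_1,P}^\varrho$. For $p_1\ge p_2$ this is H\"older's inequality.
For $p_1<p_2$ we have $\inf\varphi_1>0$. If $q_1=\infty$, then $G\le1/\inf\varphi_1$ by
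\eqref{sup}, and the claim follows. If $q_1<\infty$, the function $S$ of Lemma~\ref{good}, with
$q=q_1$ and $r=p_1$, is at most $1/\inf\varphi_1$, and part (ii) of that lemma applies. Thus
$\fb\nu\av{G}{p_2,P}\lesssim a_\nu\le C$.

\emph{Step 2.} The sufficiency in (ii) follows from
$\sff_1\eb f^{0,\varphi_2}_{p_2,q_1}\eb\sbb_2$, by (i) and \eqref{elem}. To see that
$p_2\le q_2$ is necessary, let $Q_1,\dots,Q_L$, $L=2^{kd}$, be the subcubes of $Q_{0,0}$ of level
$k$. Put $g_{k+l}=\chi_{Q_l}$, $l=1,\dots,L$. Here and below, unspecified levels are zero. Then
$\|g\mid\sff_1\|\le1$ and $\|g\mid\sbb_2\|\ge L^{1/q_2-1/p_2}$. Let $k\to\infty$.

\emph{Step 3.} We prove (iii). Put $p=\max(p_1,p_2,q_1)\le\infty$. If $j_P=\nu\le j$, then
\[
\av{g_j}{p,P}\le\av{g_j}{\infty,P}^{1-\tau}\av{g_j}{p_1,P}^\tau\le\fa j^{\tau-1}\fa\nu^{-\tau}\|g_j\mid\M_1\| .
\]
If $q_1\le q_2$, the inequalities of H\"older and Minkowski give
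\[
\big\langle\|\{g_j\}_{j\ge\nu_+}\mid\ell_{q_2}\|\big\rangle_{p_2,P}
\le\big\|\{\av{g_j}{p,P}\}_{j\ge\nu_+}\mid\ell_{q_1}\big\|.
\]
This proves the sufficiency.

If $q_1\le\max(p_1,p_2)$, then $\tau=\varrho$ and the necessity is known. Otherwise
$\tau=p_1/q_1$. Fix $j\in\no$ and $P$ of level $\nu\le j$, and choose $\mu$ with
$2^{(\mu-\nu)d}\le\omega_j/\omega_\nu<2^{(\mu+1-\nu)d}$. Partition $P$ into $(\mu,j)$-combs
$E_1,\dots,E_L$, where
\[
L=2^{(j-\mu)d}\le2^d(\fa\nu/\fa j)^{p_1},
\]
and put $g_{j+l}=\chi_{E_l}/\fa j$. By \eqref{comb}, $\|g\mid\sn_1\|\le L^{1/q_1}$, whereas
$\|g\mid\sff_2\|\ge\fb\nu/\fa j$. Hence $\fb\nu/\fa j\lesssim(\fa\nu/\fa j)^\tau$, which is
$\mathrm C(\tau)$.

\emph{Step 4.} We prove (iv). If $q_1\le p_1$, then $\sbb_1\eb\sff_1$, and (i) shows that the
first alternative is sufficient. In this case it is also necessary, as noted at the beginning.
The second alternative is always sufficient, by \eqref{sup}.

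Let $q_1>p_1$ and $\sbb_1\eb\sff_2$. Since $\sn_1\eb\sbb_1$, part (iii) gives
$\inf\varphi_1>0$. Fix $P$ of level $\nu\le0$ and $A,k\in\mathbb N$. Put $L=2^{kd}$ and
$m_\alpha=(\alpha-1)(k+L)$. For each $\alpha=1,\dots,A$ partition $P$ into
$(m_\alpha,m_\alpha+k)$-combs $E_{\alpha,1},\dots,E_{\alpha,L}$, and put
$g_{m_\alpha+k+l}=\chi_{E_{\alpha,l}}$. Every point of $P$ lies in exactly $A$ of these sets, so
$\|g\mid\sff_2\|\ge\fb\nu A^{1/q_2}$.

We estimate the contribution of a cube $R$ to $\|g\mid\sbb_1\|$. If $j_R\le m_\alpha$, then
$\varphi_1(R)\av{\chi_{E_{\alpha,l}}}{p_1,R}\le\fa\nu L^{-1/p_1}$. All these terms together
contribute at most $\fa\nu(AL)^{1/q_1}L^{-1/p_1}$, which is at most $1$ for large $k$. Among the
remaining $\alpha$, only the one with $m_\alpha<j_R\le m_{\alpha+1}$, if it exists, has levels
$j\ge j_R$. It contributes at most $1$, because $\varphi_1(R)\le1$,
$\sum_l\av{\chi_{E_{\alpha,l}}}{p_1,R}^{p_1}\le1$ and $q_1>p_1$.

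Thus $\|g\mid\sbb_1\|\le C$ for large $k$, and $\fb\nu A^{1/q_2}\le C$ for all $A$ and all
$\nu\le0$. So $q_2=\infty$ and $\varphi_2$ is bounded, which gives $\mathrm C(0)$.

\emph{Step 5.} We prove (v). For $q_2=\infty$ it follows from
$\sff_1\eb n^0_{\varphi_1,p_1,\infty}$ and Theorem~\ref{mainB}(i). Let $q=q_2<\infty$.

\emph{Substep 5.1 (necessity).} The levels of the test sequences in Substep 3.1 of the previous
proof have disjoint supports. Their quasi-norms in $\sff_1$ and in $b^{0,\varphi_1}_{p_1,p_1}$
therefore coincide, and the conclusions of that substep hold with $p_1$ in place of $q_1$. As
$\gamma_j\ge1$, we get $\kappa>0$ and \eqref{orlicz} with $t^{p_1}$ in place of $t^{q_1}$.

The terms of that series tend to zero. Moreover $w_j\ge1$, and if $\varrho<1$, then
$\omega_j\to\infty$ by $\mathrm C(\varrho)$. Letting $j\to\infty$, we find
\[
a_\nu^{q}\min\{1,\omega_\nu^{1/p_1}t\}^{\varrho q}\le\Lambda t^{p_1},\qquad \nu\in\zz,\quad 0\le t\le1 .
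\]
For $t\to0$ this gives $\varrho q\ge p_1$, that is, $q\ge\max(p_1,p_2)$. For $\nu\ge0$ and
$t=\omega_\nu^{-1/p_1}$ it gives $a_\nu^q\omega_\nu\le\Lambda$. For $\nu<0$ we have
$\omega_\nu\le1$, and $a_\nu$ is bounded. This proves \eqref{FN}.

\emph{Substep 5.2 (sufficiency).} Let $p=\max(p_1,p_2)$. Then $\varrho p=p_1$ and
$\varphi_1^\varrho\in\mathcal G_p$, and (i) gives $\sff_1\eb f^{0,\varphi_1^\varrho}_{p,q}$. Let
$g$ have quasi-norm at most $1$ in the latter space, and put $G_j=(\sum_{i\ge j}g_i^q)^{1/q}$.
Then $\int_PG_j^p\le1/\omega_\nu$ whenever $j_P=\nu\le j$. Exhausting the orthants, we also get
$\int_{\rd}G_0^p\le2^d/\kappa$.

Interpreting $g_j^qG_j^{p-q}$ as $0$ where $G_j=0$, H\"older's inequality gives
\[
\int_Pg_j^p\le\Big(\int_Pg_j^qG_j^{p-q}\Big)^{p/q}\Big(\int_PG_j^p\Big)^{1-p/q}.
\]
Consequently
\[
\big(\fb\nu\av{g_j}{p_2,P}\big)^q\le a_\nu^q\Big(\omega_\nu\int_Pg_j^p\Big)^{q/p}
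\le a_\nu^q\,\omega_\nu\int_{\rd}g_j^qG_j^{p-q}.
\]
Since $g_j^q=G_j^q-G_{j+1}^q$ and $p\le q$, we have
$g_j^qG_j^{p-q}\le\frac qp(G_j^p-G_{j+1}^p)$. Taking the supremum over $P$ and summing over $j$,
we obtain $\|g\mid\sn_2\|^q\lesssim\int_{\rd}G_0^p\le2^d/\kappa$.
\end{proof}

\section{Embeddings of function spaces}\label{func}

The wavelet isomorphisms now carry the results of Section~\ref{seq} over to distributions.

\begin{theorem}\label{fs}
Let $s_i\in\mathbb R$, $0<p_i<\infty$, $0<q_i\le\infty$ and $\varphi_i\in\mathcal G_{p_i}$,
$i=1,2$. Let $X_i$ be one of the spaces
\[
\mathcal N^{s_i}_{\varphi_i,p_i,q_i}(\rd),\qquad B^{s_i,\varphi_i}_{p_i,q_i}(\rd),\qquad
\mathcal E^{s_i}_{\varphi_i,p_i,q_i}(\rd)=F^{s_i,\varphi_i}_{p_i,q_i}(\rd),
\]
where in the last case $\varphi_i$ satisfies \eqref{growth} if $q_i<\infty$. Let $x_i$ be
$\sn_i$, $\sbb_i$ or $\sff_i$, respectively. Then $X_1\eb X_2$ if and only if the condition for
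$x_1\eb x_2$ in Theorem~\ref{mainB} or Theorem~\ref{mainF} is satisfied.
\end{theorem}

\begin{proof}
Choose one wavelet system for which Theorem~\ref{wavelet} applies to both spaces. The term with
the coefficients $\lambda_m$ is the quasi-norm in $x_i$ of a sequence concentrated on level $0$.
Hence $X_1\eb X_2$ is equivalent to $x_1\eb x_2$.
\end{proof}

\begin{remark}
Let $\varphi_i(t)=t^{d/p_i}$, $p_1<p_2$ and $\delta=d\beta$. Then $a_\nu=w_j=\omega_\nu=1$ and
$\Phi_j(t)=t$. The criterion for $\sn_1\eb\sff_2$ becomes $q_1\le p_2$, and the one for
$\sff_1\eb\sn_2$ becomes $q_2\ge p_1$. These are the embeddings of Franke \cite{Fra} and Jawerth
\cite{Jaw}. For proper Morrey spaces the thresholds are different, as we show next.
\end{remark}

\begin{corollary}\label{table}
Let $\varphi_i(t)=t^{d/u_i}$, where $0<p_i<u_i<\infty$, and assume that
\[
p_1<p_2,\qquad\frac{p_1}{u_1}=\frac{p_2}{u_2},\qquad s_1-\frac d{u_1}=s_2-\frac d{u_2}.
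\]
Then $X_1\eb X_2$ holds if and only if the corresponding condition below is satisfied.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
 & X_2=\mathcal N & X_2=B & X_2=\mathcal E\\ \hline
X_1=\mathcal N & q_1\le q_2 & q_1\le q_2 & q_1\le p_2\\
X_1=B & q_2=\infty & q_1/p_1\le q_2/p_2 & q_1\le p_1\\
X_1=\mathcal E & q_2=\infty & q_2\ge p_2 & \text{always}
\end{array}
\]
\end{corollary}

\begin{proof}
Here $a_\nu=w_j=\gamma_j=1$, $\kappa=0$ and $0<\delta=d(1-\varrho)/u_1<d\beta$. So the
parameters are not critical, and each of the conditions $\mathrm H(r)$ and $\gamma\in\ell_r$
means $r=\infty$.
\end{proof}

\begin{remark}
Parts of this table are known, cf. \cite{HS12,HS14,YHSY,YHMSY}. The central entry concerns the
spaces $B^{s_i,\tau_i}_{p_i,q_i}(\rd)$ with $\tau_i=\frac1{p_i}-\frac1{u_i}$ and
$p_1\tau_1=p_2\tau_2$. It shows that the sufficient condition $\tau_1/q_2\le\tau_2/q_1$ of
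\cite[Theorem~2.5]{YHSY} is also necessary. This closes the gap mentioned in the introduction.
\end{remark}

If $1<p<\infty$ and \eqref{growth} holds, then
$\M_{\varphi,p}(\rd)=\mathcal E^0_{\varphi,p,2}(\rd)$, cf. \cite{NNS,HLMS}. So Theorem~\ref{fs}
also decides when one of our spaces embeds into, or contains, such a Morrey space. We state the
result for the targets $L_u(\rd)$.

\begin{corollary}
Let $1<u<\infty$, $s\in\mathbb R$, $0<p<\infty$, $0<q\le\infty$ and $\varphi\in\mathcal G_p$.
Then $\mathcal N^s_{\varphi,p,q}(\rd)\eb L_u(\rd)$ if and only if $p\le u$,
$\varphi(t)\sim t^{d/p}$ for $t\ge1$, and one of the following conditions holds:
\begin{itemize}
\item[{\upshape(i)}] $s>0$ and $\{2^{-js}\varphi(2^{-j})^{p/u-1}\}_{j\in\no}\in\ell_r$, where
$\frac1r=(\frac1u-\frac1q)_+$;
\item[{\upshape(ii)}] $s=0$, $q\le\min(u,2)$, and either $p=u$ or $\inf_{t>0}\varphi(t)>0$.
\end{itemize}
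\end{corollary}

\begin{proof}
We have $L_u(\rd)=\mathcal E^0_{\varphi_2,u,2}(\rd)$ with $\varphi_2(t)=t^{d/u}$. Recall that
$\varphi(t)\le t^{d/p}$ for $t\ge1$. Hence $\sup_{\nu\le0}a_\nu<\infty$ if and only if $p\le u$
and $\varphi(t)\sim t^{d/p}$ for $t\ge1$. In that case $a_\nu=\omega_\nu^{-1/u}$ is bounded on
$\zz$. For $s>0$ the criterion is $\mathrm H(r)$, which then means $w\in\ell_r$. For $s=0$ we
apply Theorem~\ref{mainF}(iii). For large $t$ the condition $\mathrm C(\tau)$ forces
$\max(p,q)\le u$, so that $\tau=p/u$, and (ii) follows.
\end{proof}

For $1<u<\infty$ this turns the sufficient condition of \cite[Corollary~5.7]{HMS}, which has
$(1-\frac1q)_+$ in place of $(\frac1u-\frac1q)_+$, into a characterisation.

\begin{thebibliography}{99}

\bibitem{AZ} J.~Appell and P.P.~Zabrejko, \emph{Nonlinear Superposition Operators}, Cambridge
University Press, 1990.

\bibitem{Fra} J.~Franke, On the spaces $F^s_{pq}$ of Triebel-Lizorkin type: pointwise
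multipliers and spaces on domains, \emph{Math. Nachr.} 125 (1986), 29--68.

\bibitem{GHS} H.F.~Gon\c{c}alves, D.D.~Haroske and L.~Skrzypczak, Limiting embeddings of
Besov-type and Triebel-Lizorkin-type spaces on domains and an extension operator,
arXiv:2109.12015.

\bibitem{HL} D.D.~Haroske and Z.~Liu, Generalized Besov-type and Triebel-Lizorkin-type spaces,
arXiv:2302.09388.

\bibitem{HLMS} D.D.~Haroske, Z.~Liu, S.D.~Moura and L.~Skrzypczak, Embeddings of generalised
Morrey smoothness spaces, arXiv:2310.18282.

\bibitem{HMS} D.D.~Haroske, S.D.~Moura and L.~Skrzypczak, Wavelet decomposition and embeddings
of generalised Besov-Morrey spaces, \emph{Nonlinear Anal.} 214 (2022), 112590. Theorem numbers
refer to arXiv:2009.03273.

\bibitem{HMS26} D.D.~Haroske, S.D.~Moura and L.~Skrzypczak, Compact embeddings of generalised
Morrey smoothness spaces on bounded domains, arXiv:2603.06129.

\bibitem{HS12} D.D.~Haroske and L.~Skrzypczak, Continuous embeddings of Besov-Morrey function
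spaces, \emph{Acta Math. Sin. (Engl. Ser.)} 28 (2012), 1307--1328.

\bibitem{HS14} D.D.~Haroske and L.~Skrzypczak, On Sobolev and Franke-Jawerth embeddings of
smoothness Morrey spaces, \emph{Rev. Mat. Complut.} 27 (2014), 541--573.

\bibitem{Jaw} B.~Jawerth, Some observations on Besov and Lizorkin-Triebel spaces, \emph{Math.
Scand.} 40 (1977), 94--104.

\bibitem{KY} H.~Kozono and M.~Yamazaki, Semilinear heat equations and the Navier-Stokes equation
with distributions in new function spaces as initial data, \emph{Comm. Partial Differential
Equations} 19 (1994), 959--1014.

\bibitem{Liu} Z.~Liu, Entropy numbers of compact embeddings between generalized Besov-Morrey
spaces on bounded domains, arXiv:2612.01174.

\bibitem{MW} B.~Muckenhoupt and R.L.~Wheeden, Weighted norm inequalities for fractional
integrals, \emph{Trans. Amer. Math. Soc.} 192 (1974), 261--274.

\bibitem{Nak} E.~Nakai, Hardy-Littlewood maximal operator, singular integral operators and the
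Riesz potentials on generalized Morrey spaces, \emph{Math. Nachr.} 166 (1994), 95--103.

\bibitem{NNS} S.~Nakamura, T.~Noi and Y.~Sawano, Generalized Morrey spaces and trace operator,
\emph{Sci. China Math.} 59 (2016), 281--336.

\bibitem{YHMSY} W.~Yuan, D.D.~Haroske, S.D.~Moura, L.~Skrzypczak and D.~Yang, Limiting
embeddings in smoothness Morrey spaces, continuity envelopes and applications, \emph{J. Approx.
Theory} 192 (2015), 306--335.

\bibitem{YHSY} W.~Yuan, D.D.~Haroske, L.~Skrzypczak and D.~Yang, Embedding properties of
Besov-type spaces, \emph{Appl. Anal.} 94 (2015), 318--340.

\bibitem{YSY} W.~Yuan, W.~Sickel and D.~Yang, \emph{Morrey and Campanato Meet Besov, Lizorkin
and Triebel}, Lecture Notes in Math. 2005, Springer, 2010.

\end{thebibliography}

\end{document}
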